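\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks, citecolor=green, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CM}{\overline{\mathcal{M}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tu}{\tilde{u}}
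\newcommand{\eps}{\varepsilon}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\sgn}{sgn}

\title[One polyfold suffices]{One polyfold suffices to identify pseudocycle and polyfold Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schmaltz's theorem that the pseudocycle and polyfold constructions yield the same genus-zero Gromov--Witten invariants of a semipositive symplectic manifold. The only polyfold we use is the one which defines the invariants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since Gromov's work \cite{G}, counts of $J$-holomorphic spheres have been among the basic invariants of a symplectic manifold. Multiply covered curves usually prevent the Cauchy--Riemann equation from being transverse, so the equation must be perturbed before its solutions can be counted. The perturbations in use look very different from one another, and one has to ask: \textit{Why do they lead to the same numbers?}

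The pseudocycle approach perturbs geometric data: one lets $J$ depend on the domain, or adds an inhomogeneous term. Under McDuff's semipositivity condition \cite{McD}, generic constraints then avoid all degenerate solutions. This construction of GW-invariants is due to Ruan--Tian \cite{RT1,RT2} and is developed in detail by McDuff--Salamon \cite{MS}.

The polyfold approach of Hofer--Wysocki--Zehnder \cite{HWZGW} regards $\delbar_J$ as a Fredholm section over a space of stable maps which need not be holomorphic. It is perturbed by $\ssc^+$-multisections, which are abstract, multivalued, and of lower order. This works for every closed symplectic manifold.

Schmaltz \cite{S} proved that the two approaches agree. We give a simpler proof of his theorem.

\begin{mainresult}
Let $(M,\omega)$ be closed and semipositive. For every $A\in H_2(M;\Z)$ and $k\geq 3$, the pseudocycle and polyfold constructions define the same homomorphism
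\[
\GW_{A,0,k}: H_*(M;\Q)^{\otimes k}\otimes H_*(\CM_{0,k};\Q)\to\Q .
\]
\end{mainresult}

The obstacle is that a domain dependent $J$ changes the leading term of the equation, and so is not an $\ssc^+$-perturbation. The proof in \cite{S} therefore passes through further polyfolds: of graphs, of graphs with three constrained points, and of graphs with a fixed tree type. These are built and related to the original one by means of Filippenko's preimage theorem \cite{F}, an sc-smooth inclusion of polyfolds, and the naturality and pullback theorems of \cite{Snat}.

We need none of these. Write the geometric equation as $\delbar_J=q$ on the original polyfold. All solutions of all small abstract perturbations lie in one compact set $\cK$, and the maps in $\cK$ have a derivative to spare. On $\cK$, therefore, $q$ behaves like a lower order term, and a partition of unity replaces it by an $\ssc^+$-section with the same constrained solutions. We only have to check that $q$ is bounded and continuous on $\cK$, and never that it is sc-smooth. All classes $A$ and all tree types are handled at once. Semipositivity is needed only for the pseudocycle invariants to be defined.

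Restricting a noncompact perturbation to a compact set which traps the solutions is an idea from the degree theory of condensing maps \cite{N,Sa}. The last step in the proof of Theorem~\ref{thm:comparison} is the localization argument of \cite[Thm.~3.1]{S}. Geometric counts have been compared with other virtual constructions by Hirschi for global Kuranishi charts \cite[Thm.~6.3]{H}, by Qin for Kuranishi structures \cite{Q}, and by Li and Pusey-Nazzaro for Fukaya--Ono--Parker perturbations \cite[App.~A]{LP}. We do not use these results.

In \S\ref{sec:gw} we recall the two definitions and list what we take from their foundations. In \S\ref{sec:abstract} we prove a comparison theorem for continuous perturbations, and in \S\ref{sec:geometric} we verify its hypotheses for geometric ones. The main result follows in \S\ref{sec:equality}, and its analog for the mixed invariants of Ruan--Tian in \S\ref{sec:mixed}.

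\section{Gromov--Witten invariants}\label{sec:gw}

\subsection{What is being counted?}

Fix a closed symplectic manifold $(M^{2n},\omega)$, a compatible almost complex structure $J$, a class $A$, and $k\geq3$. We consider maps $u:\Sigma\to M$ of class $A$ on nodal genus-zero curves with $k$ marked points. Put
\[
d:=2n+2c_1(A)+2k-6,\qquad Y:=M^k\times\CM_{0,k},\qquad f:=ev\times\pi,
\]
where $ev$ evaluates at the marked points and $\pi$ stabilizes the domain.

Let $\cC=\CM_{0,k+1}$ be the universal curve over $\CM_{0,k}$; it is a closed K\"ahler manifold. Stabilization is a holomorphic map $\sigma:\Sigma\to\cC$ onto a fiber. The \textbf{graph} of $u$ is the map $\tu:=(\sigma,u)$ into $\tM:=\cC\times M$. We write $\tJ:=i\oplus J$.

\begin{definition}
A \textbf{geometric perturbation} is a smooth $\tJ$-antilinear endomorphism $\kappa$ of $T\tM$ with values in $TM$ and $|\kappa|<1$. It defines the equation
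\begin{equation}\label{eq:cr}
\delbar_Ju=q_\kappa(u),\qquad q_\kappa(u):=\kappa(\tu)\circ\tfrac12(d\tu-\tJ\circ d\tu\circ j).
\end{equation}
We denote by $\CM(\kappa)$ the space of isomorphism classes of solutions which are nonconstant on each component with fewer than three special points.
\end{definition}

Set $\tJ_\kappa:=(1-\kappa)^{-1}\tJ(1-\kappa)$. Since $\kappa$ is antilinear and $\sigma$ is holomorphic,
\begin{equation}\label{eq:graph}
(1-\kappa)\,\delbar_{\tJ_\kappa}\tu=\big(0,\ \delbar_Ju-q_\kappa(u)\big).
\end{equation}
So the graphs of elements of $\CM(\kappa)$ are stable $\tJ_\kappa$-holomorphic maps; this is Gromov's graph trick. We only use small $\kappa$, for which the product symplectic form tames $\tJ_\kappa$. There are two standard examples, written for $(\zeta,\xi)\in T\cC\oplus TM$.
\begin{itemize}
\item For a family $\{J_z\}_{z\in\cC}$ close to $J$, take $\kappa(\zeta,\xi)=(J+J_z)^{-1}(J-J_z)\xi$. Then $\tJ_\kappa=i\oplus J_z$, and \eqref{eq:cr} is the domain dependent Cauchy--Riemann equation.
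\item For an inhomogeneous term $\nu$, take $\kappa(\zeta,\xi)=\nu\zeta$. Then \eqref{eq:cr} is the Ruan--Tian equation $\delbar_Ju=\nu\circ d\sigma$.
\end{itemize}

Let $T$ be a stable $k$-labeled tree with $e\geq 0$ edges. The closure $\CM_{0,T}$ of its stratum $\cM_{0,T}$ is a complex submanifold of $\CM_{0,k}$ of real codimension $2e$. A \textbf{constraint of type $T$} is a closed cooriented submanifold
\[
X\subset Y_T:=M^k\times\CM_{0,T}
\]
of codimension $d-2e$. It is then cooriented and of codimension $d$ in $Y$.

\begin{definition}\label{def:regular}
The pair $(\kappa,X)$ is \textbf{regular} if for each $x\in\CM(\kappa)\cap f^{-1}(X)$:
\begin{itemize}
\item the domain of $x$ is modeled on $T$;
\item the linearization $D_x$ of \eqref{eq:cr}, including variations of the domain within $\cM_{0,T}$, is surjective;
\item $Df$ maps $\ker D_x$ isomorphically to the normal space of $X$ in $Y_T$.
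\end{itemize}
\end{definition}

A compact perturbation of a real Cauchy--Riemann operator, possibly with finitely many additional complex variables, is joined to a complex linear operator by a straight line of Fredholm operators. This defines the \textbf{complex orientation} of its determinant, which is continuous in families. The isomorphism in Definition~\ref{def:regular} thus has a sign $\sgn(x)$. The points $x$ are isolated and form a compact set, so we may define
\[
\#(\kappa,X):=\sum_{x\in\CM(\kappa)\cap f^{-1}(X)}\sgn(x).
\]

\subsection{The pseudocycle invariants}\label{subsec:pseudocycle}

Suppose that $(M,\omega)$ is \textbf{semipositive}: no spherical class $B$ has $\omega(B)>0$ and $3-n\leq c_1(B)<0$. Take $J$ generic. Classes of closed oriented submanifolds $X_i$ span $H_*(M;\Q)$ \cite{T}, and the classes $[\CM_{0,T}]$ span $H_*(\CM_{0,k};\Q)$ \cite{K}. So it is enough to consider constraints
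\begin{equation}\label{eq:product}
X=X_1\times\dots\times X_k\times\CM_{0,T},
\end{equation}
which we coorient so that $\PD[X]$ is the product of the Poincar\'e duals of the factors.

The pseudocycle construction chooses a generic $\kappa$ with two properties. The solutions modeled on $T$ with simple graph are cut out transversely, and the image under $ev$ of the rest of $\CM(\kappa)\cap f^{-1}(Y_T)$ has dimension at most $d-2e-2$. Submanifolds in general position miss this image and are transverse to $ev$. Hence $(\kappa,X)$ is regular, and the intersection number with the pseudocycle is
\begin{equation}\label{eq:pseudo}
\text{pseudocycle-}\GW_{A,0,k}([X_1],\dots,[X_k];[\CM_{0,T}])=\#(\kappa,X).
\end{equation}
The following choices occur; see also \cite[\S2.2, \S4]{S}.
\begin{enumerate}[label=(\alph*)]
\item If $e=0$ and $A$ is not a proper multiple of a spherical class with $c_1=0$, one takes $\kappa=0$ \cite[Thm.~6.6.1]{MS}.
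\item For arbitrary $A$, and for arbitrary $T$, one uses domain dependent almost complex structures \cite[Thms.~6.7.1, 6.7.11]{MS}.
\item Ruan--Tian use inhomogeneous terms on $\cC\times M$ \cite{RT2}. Here $f$ itself is a pseudocycle, so one can take $e=0$ and any $X\subset Y$ in general position.
\end{enumerate}

In (b), a family $\{J_z\}_{z\in S^2}$ is pulled back by the map $\cC\to\CM_{0,4}=S^2$ which sends the first three marked points to $0,1,\infty$. A degree one holomorphic map $\Sigma\to S^2$ is determined by these three values. So $\CM(\kappa)$ is exactly the space of stable graphs in $S^2\times M$ with three fixed points used in \cite[\S4]{S}.\footnote{Such a family is constant on all but one component of $\Sigma$. For $e>0$ it need not remove multiple covers of Chern number zero from the other components, and regularity then calls for a perturbation which varies on these too. We allow every $\kappa$, so our proof applies whichever regular data are used.}

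Generic data are dense near the constant family $J$, and the invariants do not depend on the generic choice. This gives the only fact we need from the pseudocycle theory:
\begin{enumerate}[label=(PC)]
\item\label{PC} \textit{Each pseudocycle invariant equals $\#(\kappa,X)$ for regular pairs $(\kappa,X)$ in which $X$ represents the given class and $\kappa$ is arbitrarily $C^\infty$-small.}
\end{enumerate}

\subsection{The polyfold invariants}

\subsubsection{The abstract theory}

We follow \cite{HWZ3,HWZbook}. Let $\cW\to\cZ$ be a strong bundle over a polyfold without boundary. We assume that it is modeled on sc-Hilbert spaces, so that sc-smooth partitions of unity exist. In a chart, the base is a retract in a scale of Hilbert spaces, and the fiber over $x$ is the image of a projection $\rho_x$ of a scale $F_0\supset F_1\supset\cdots$. Each level of a scale includes compactly in the previous one, and $F_\infty:=\bigcap F_m$ is dense in every $F_m$. An $\ssc^+$-section is in particular continuous from level $0$ of the base to level $1$ of the fiber. A local example is $x\mapsto\rho_xw$ with $w\in F_\infty$.

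Average the norms of $F_0$ and $F_1$ over the isotropy groups and patch them by a partition of unity. This gives fiber norms $\|\cdot\|_0$ and $\|\cdot\|_1$ on $\cW$, locally uniformly equivalent to those of any chart. The first is continuous. The second is an auxiliary norm. Extended by $\infty$, it is lower semicontinuous on level $0$, because closed balls of the Hilbert space $F_1$ are closed in $F_0$.

Let $s$ be an oriented sc-Fredholm section of index $d$ with compact zero set $\cM$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \textit{Normal form} (part of the definition). Near a zero, one can extend $s$ off the retract, subtract an $\ssc^+$-section vanishing at that zero, and apply a strong bundle isomorphism, to obtain a germ $(\R^l\oplus W,0)\to(\R^{l'}\oplus W,0)$ with $W$-component $w-B(c,w)$. Near the origin of each level, $B$ is continuous and $\frac12$-Lipschitz in $w$.
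\item\label{P2} \textit{Implicit function theorem.} For an $\ssc^+$-section $p$, the section $s-p$ is sc-Fredholm and inherits an orientation. Near a zero with surjective linearization, its zero set is a transversely cut out oriented $d$-manifold.
\item\label{P3} \textit{Regularization} (\cite[\S4]{HWZ3}, \cite[Ch.~15]{HWZbook}). Let $\cU\supset\cM$ be open and suppose that $\{x\in\overline\cU:\|s(x)\|_1\leq\eps\}$ is compact. Perturb $s$ by any transverse $\ssc^+$-multisection supported in $\cU$ and of norm less than $\eps$. The branched integral of a closed $d$-form $\theta$ over the solution set does not depend on these choices. We denote it by $\int_{[s]}\theta$.
\end{enumerate}
Transverse multisections are constructed by applying Sard's theorem to finitely many cut-off local sections which span the cokernels. Such sections are needed only where the cokernel is nonzero. So if $s-p$ has compact zero set, it can be made transverse by an arbitrarily small multisection supported in any given neighborhood of its nontransverse zeros.

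\subsubsection{The Gromov--Witten polyfold}

Fix weights $0<\delta_0<\delta_1<\dots<2\pi$. The stable maps of class $A$ and Sobolev regularity $H^{3,\delta_0}$ form a polyfold $\cZ=\cZ_{A,0,k}$. The map $f:\cZ\to Y$ is sc-smooth, and $s=\delbar_J$ is an sc-Fredholm section of index $d$ with compact zero set $\CM(0)$ \cite[Thms.~1.7--1.11]{HWZGW}. Its linearizations are given the complex orientation. The \textbf{polyfold GW-invariant} \cite[Thm.~1.12]{HWZGW} is
\begin{equation}\label{eq:poly}
\text{polyfold-}\GW_{A,0,k}(\alpha_1,\dots,\alpha_k;\beta):=\int_{[s]}f^*(\PD\alpha_1\times\dots\times\PD\alpha_k\times\PD\beta).
\end{equation}
The description by intersection numbers used in \cite{S} is equivalent to this one \cite[Cor.~1.7]{Sst}.

\subsubsection{The Gromov--Witten polyfold in coordinates}

We recall from \cite[Chs.~2--3]{HWZGW} the chart centered at a smooth stable map $u_0:\Sigma\to M$. If $\Sigma$ is unstable, one adds marked points and requires them to map to local codimension two submanifolds transverse to $u_0$. The coordinates are $(a,v,\eta)$. Here $a$ lists one complex gluing parameter for each node, $v$ deforms the complex structure and lies in a complex vector space $V$, and $\eta\in E_0$. The space $E_m$ consists of vector fields along $u_0$ which respect the added constraints and are of class $H^{3+m,\delta_m}$ up to matching constants at the nodes. The space $F_m$ consists of $(0,1)$-forms of class $H^{2+m,\delta_m}$. The projection $\rho=\rho_a$ depends only on $a$, and $\rho_0=1$.

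A node with parameter $a\neq0$ is replaced by a neck $[0,R]\times\R/\Z$, where $R=\exp(1/|a|)-\exp(1)$. For $a=0$ the neck is a pair of half-cylinders, and $R=\infty$. The usual plumbing parameter of the neck is
\begin{equation}\label{eq:plumbing}
b=\exp(-2\pi R)\,a/|a|,
\end{equation}
and $a\mapsto b$ is an orientation preserving homeomorphism near $0$. We use only charts so small that $\sigma$ maps each neck into a coordinate ball of $\cC$.

Let $u$ be a map on the glued surface which satisfies the added constraints and is $C^0$-close to the preglued center $u_a$. Let $w$ be a $(0,1)$-form along $u$, regarded as a form along $u_a$ through a pointwise isomorphism depending smoothly on $v$ and on the values of $u$ and $u_a$. Away from the necks, the coordinates $\eta$ of $u$ and $\xi$ of $w$ are given by $u=\exp_{u_0}\eta$ and $\xi=w$. On a neck, let $g=u-u_a$ in local coordinates on $M$. Let $[g]$ be its mean over the middle circle, or its value at the node. On each of the two sides of the node, with $r$ the distance from the corresponding end of the neck,
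\begin{equation}\label{eq:coordinates}
\eta=[g]+\chi(r-\tfrac R2)\,(g-[g]),\qquad \xi=\chi(r-\tfrac R2)\,w .
\end{equation}
Here $\chi$ is a fixed smooth function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Conversely, $g$ is recovered by interpolating between the two sides on $|r-R/2|\leq1$. The map $u$ belongs to the chart once $(a,v,\eta)$ is small on level $0$.

From now on $r$ is the distance to the nearer end. Write $|\cdot|_*$ for the $H^3$-norm on the glued surface with weight $\exp(\delta_1r)$ on the necks. Uniformly in $(a,v)$:
\begin{enumerate}[label=(C)]
\item\label{C} \textit{$\eta$ is bounded in $E_1$ if and only if $|du|_*$ is bounded, and in that case $\|\xi\|_{F_1}\leq C|w|_*$.}
\end{enumerate}
Indeed, the weights of the two sides are comparable on $|r-R/2|\leq1$. So by \eqref{eq:coordinates} it suffices to bound $g-[g]$ by $dg$ in weighted $L^2$. This follows from Poincar\'e's inequality on each circle and Hardy's inequality
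\[
\|\exp(\delta_1r)\,m\|_{L^2[0,R/2]}\leq\delta_1^{-1}\|\exp(\delta_1r)\,m'\|_{L^2[0,R/2]}
\]
for the circle means $m(r)$ of $g-[g]$, which vanish at $r=R/2$.

\section{A comparison theorem for continuous perturbations}\label{sec:abstract}

In this section $s$ is any oriented sc-Fredholm section of index $d$ with compact zero set $\cM$.

\subsection{A compact set which traps the solutions}

Call a subset of $\cZ$ \textbf{bounded on level $1$} if it is a finite union of sets, each of which is relatively compact in some chart and bounded in the level $1$ norm of that chart.

\begin{lemma}\label{lem:K}
There are an open neighborhood $\cU$ of $\cM$ and an $\eps>0$ such that
\[
\cK:=\{x\in\overline\cU:\|s(x)\|_1\leq\eps\}
\]
is compact, contained in $\cU$, and bounded on level $1$.
\end{lemma}

\begin{proof}
Suppose that $x_i\to x\in\cM$ on level $0$ and $\|s(x_i)\|_1\to0$. We claim that $x_i\to x$ on level $1$. Write $x_i=(c_i,w_i)$ in the coordinates of \ref{P1}. The subtracted $\ssc^+$-section and the strong bundle isomorphism are continuous for level $0$ of the base and level $1$ of the fiber. Hence $y_i:=w_i-B(c_i,w_i)\to0$ in $W_1$. For large $i$, the map $w\mapsto B(c_i,w)+y_i$ is a contraction of the closed ball in $W_1$ of radius $2\|B(c_i,0)+y_i\|_{W_1}$, and this radius tends to $0$. Its fixed point is $w_i$, by uniqueness of fixed points near the origin of $W_0$. This proves the claim.

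It follows that each $x\in\cM$ has a closed neighborhood in which the points with sufficiently small $\|s\|_1$ form a set bounded on level $1$. Cover $\cM$ by the interiors of finitely many such neighborhoods, and let $\cU$ be the union of these interiors. For small $\eps$ the set $\cK$ is bounded on level $1$. It is closed by lower semicontinuity, hence compact. As $\eps\to0$ these compact sets decrease to $\cM$, so they eventually lie in $\cU$.
\end{proof}

Fix $\cU$, $\eps$ and $\cK$. If a section $p$ is supported in $\cU$ and $\|p\|_1\leq\eps$, then every zero of $s-p$ lies in $\cK$. Thus only the values of $p$ on $\cK$ affect the zero set.

\subsection{Statement and proof of the comparison theorem}

Let $f:\cZ\to Y$ be an sc-smooth map to a closed manifold, and let $X\subset Y$ be a closed cooriented submanifold of codimension $d$. Let $q$ be a section of $\cW$ over $\cK$ which is continuous on level $0$ and satisfies $\|q\|_1<\eps/2$. Put
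\[
\cK_X:=\cK\cap f^{-1}(X),\qquad\cS:=\{x\in\cK_X:s(x)=q(x)\}.
\]

\begin{definition}\label{def:model}
Let $x\in\cS$ have trivial isotropy. A \textbf{local model} at $x$ is an $\ssc^+$-section $p_x$, defined near $x$ in $\cZ$ and with $p_x(x)=q(x)$, such that:
\begin{enumerate}[label=(\roman*)]
\item on some neighborhood of $x$ in $\cK_X$, the sections $s-(1-t)q-tp_x$, $t\in[0,1]$, vanish only at $x$;
\item the linearization of $s-p_x$ at $x$ is surjective.
\end{enumerate}
\end{definition}

By \ref{P2}, the zeros of $s-p_x$ near $x$ form an oriented $d$-manifold $N_x$. It lies in $\cK$, since $\|p_x\|_1<\eps/2$ near $x$. So by (i), $x$ is an isolated point of $N_x\cap f^{-1}(X)$. Let $\iota(x)\in\Z$ be the local intersection number of $f|_{N_x}$ with $X$ at $x$. This is a mapping degree, and the intersection need not be transverse.

\begin{theorem}[Comparison theorem]\label{thm:comparison}
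Suppose that $\cS$ is finite, and that each of its points has trivial isotropy and a local model. Then
\[
\int_{[s]}f^*\PD[X]=\sum_{x\in\cS}\iota(x).
\]
\end{theorem}

\begin{proof}
Near each $x\in\cS$, replace $q$ by $(1-\phi)q+\phi p_x$, where the cutoff function $\phi$ has small support and equals $1$ near $x$. This preserves continuity and the bound on $q$, and by (i) it preserves $\cS$. So we may assume that $q=p_x$ near $x$ in $\cK$.

We claim that every $y\in\cK_X$ has a neighborhood $O_y\subset\cU$ carrying an $\ssc^+$-section $p_y$ such that
\begin{equation}\label{eq:convex}
\|p_y\|_1<\eps/2\ \text{ on }O_y,\qquad\|p_y-q\|_0<\|s-q\|_0\ \text{ on }O_y\cap\cK_X\setminus\cS.
\end{equation}
For $y\in\cS$, take the local model. For $y\notin\cS$, choose $w\in F_\infty$ close to $q(y)$ in $F_1$, and average the section $\rho w$ over the isotropy group of $y$, which fixes $q(y)$. Both inequalities then hold at $y$, and by continuity they hold nearby. In this second case we also arrange that $\overline{O_y}\cap\cS=\emptyset$.

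Cover $\cK_X$ by finitely many $O_y$. Choose sc-smooth functions $\phi_y\geq0$, supported in $O_y$, whose sum is at most $1$ and equals $1$ near $\cK_X$. Then $p:=\sum\phi_yp_y$ is an $\ssc^+$-section supported in $\cU$, and $p=p_x$ near each $x\in\cS$. Both conditions in \eqref{eq:convex} are convex. By the first, the zero set of $s-p$ is a compact subset of $\cK$. By the second, it meets $f^{-1}(X)$ exactly in $\cS$.

Take the manifolds $N_x$ small and disjoint. By compactness, $X$ has a closed tubular neighborhood $X'$ such that all zeros of $s-p$ in $f^{-1}(X')$ lie in $\bigcup N_x$, where $s-p$ is transverse. Make $s-p$ transverse everywhere by a multisection of norm less than $\eps/2$ supported in $\cU\setminus f^{-1}(X')$. Represent $\PD[X]$ by a Thom form $\tau$ supported in the interior of $X'$. Over $X'$ the solution set has not changed, and it has weight one and trivial isotropy. By \ref{P3},
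\[
\int_{[s]}f^*\tau=\sum_{x\in\cS}\int_{N_x}f^*\tau=\sum_{x\in\cS}\iota(x).\qedhere
\]
\end{proof}

\section{Geometric perturbations on the Gromov--Witten polyfold}\label{sec:geometric}

We return to $s=\delbar_J$ on $\cZ_{A,0,k}$, with $\cU,\eps,\cK$ as in Lemma~\ref{lem:K}. The formula for $q_\kappa$ is invariant under isomorphisms of stable maps, so it defines a section of $\cW$. We check three things: this section is small and continuous on $\cK$, all its solutions lie in $\cK$, and regular solutions have local models.

\subsection{The perturbation is small and continuous}

\begin{proposition}\label{prop:bound}
On any set which is bounded on level $1$, the section $q_\kappa$ is continuous on level $0$ and satisfies $\|q_\kappa\|_1\leq C\|\kappa\|_{C^3}$, with $C$ independent of $\kappa$.
\end{proposition}

\begin{proof}
Work in a chart. By \ref{C}, $|du|_*$ is bounded. Away from the nodes, $\sigma$ and its derivatives depend continuously on $(a,v)$. On a neck, $\sigma$ is a holomorphic map into a coordinate ball, so by its Laurent expansion all its derivatives are $O(\exp(-2\pi r))$, uniformly in $R$. Since $\delta_1<2\pi$, we conclude that $|d\tu|_*$ is bounded.

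Cut the glued surface into a fixed compact part and cylinders of length between $1$ and $2$. On each piece, $\tu$ is uniformly bounded in $H^4$, and $H^3$ is an algebra. Hence on each piece
\[
\|q_\kappa(u)\|_{H^3}\leq C\|\kappa\|_{C^3}\|d\tu\|_{H^3}.
\]
Squaring, summing with the weights, and using \ref{C} gives the bound.

Now let $x_i\to x$ on level $0$ within the given set. The graphs converge in $C^1$ on compact sets away from the nodes, because $H^3\subset C^1$. By \eqref{eq:coordinates}, the coordinates of $q_\kappa(x_i)$ converge pointwise, away from the nodes, to those of $q_\kappa(x)$. They are bounded in $F_1$, which includes compactly in $F_0$. So they converge in $F_0$.
\end{proof}

\subsection{The solutions lie in the compact set}

\begin{proposition}\label{prop:trap}
If $\kappa$ is sufficiently $C^\infty$-small, then
\[
\CM(\kappa)=\{x\in\cK:s(x)=q_\kappa(x)\}.
\]
\end{proposition}

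\begin{proof}
The right side is contained in the left by \eqref{eq:graph}, elliptic regularity, and removal of singularities. For the converse, let $\kappa_i\to0$ and $u_i\in\CM(\kappa_i)$. It suffices to show that a subsequence lies in $\cK$.

The graphs $\tu_i$ have a fixed homology class. By Gromov compactness \cite[Ch.~5]{MS}, a subsequence converges to a stable $\tJ$-holomorphic map $(\sigma_0,u_0):\Sigma\to\tM$, where $\sigma_0$ maps into a fiber of $\cC$. We check that $u_0$ is itself stable. Suppose that $\sigma_0$ is nonconstant on a component $S$. Then so is its composition with the forgetful map $\cC\to\CM_{0,4}=S^2$ for some triple of marked points. This composition has total degree one, so it is constant on every other component. It also takes three different values on the triple. Hence $S$ has at least three special points, as required.

Center a chart at $u_0\in\cM$. For large $i$, the map $u_i$ meets the added transverse constraints near the added marked points. With these intersections marked, its domain is a glued surface with parameters $(a_i,v_i)\to0$. In these terms Gromov convergence says two things. First, $\tu_i$ converges in $C^\infty$ on compact sets away from the nodes. Second, its energy and diameter on the part $\{r\geq r_0\}$ of each neck are as small as we like when $r_0$ and then $i$ are large.

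Fix $\delta\in(\delta_1,2\pi)$. By the decay estimate for cylinders of small energy \cite[Lem.~4.7.3]{MS}, the energy of $\tu_i$ on $\{r\geq r_1\}$ is at most $C\exp(-2\delta r_1)$ for $r_1\geq r_0$. The constant is uniform, since $\tJ_{\kappa_i}\to\tJ$. Interior elliptic estimates then bound each derivative of $\tu_i$ by a constant times $\exp(-\delta r)$. So $|du_i|_*$ is bounded.

By \ref{C}, the coordinates $\eta_i$ are bounded in $E_1$. They tend to $0$ away from the nodes, hence also in $E_0$. Thus for large $i$ the maps $u_i$ lie in $\cU$ and form a set bounded on level $1$. Proposition~\ref{prop:bound} gives $\|s(u_i)\|_1=\|q_{\kappa_i}(u_i)\|_1\to0$, so eventually $u_i\in\cK$.
\end{proof}

\subsection{Regular solutions have local models}

The local model will be an affine map of finite rank. We find it with a spectral projection, as in the Leray--Schauder index formula.

\begin{lemma}\label{lem:spectral}
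Let $L,Q:H\to H'$ be bounded operators between real Hilbert spaces. Suppose that $L$ is invertible and that $L+tQ$ is Fredholm for all $t\in[0,1]$. Then there is a finite rank operator $\Pi$ on $H$ such that $L+tQ(1-\Pi)$ is invertible for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $G=L^{-1}Q$ and complexify. The operator $1+tG$ is Fredholm for $t$ in a connected complex neighborhood of $[0,1]$, and invertible for $t=0$. By the analytic Fredholm theorem \cite[\S XI.8]{GGK}, the spectrum of $G$ in $(-\infty,-1]$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. Their spectral projection $\Pi$ is real and of finite rank, and $G(1-\Pi)$ has no spectrum in $(-\infty,-1]$. Hence $L+tQ(1-\Pi)=L\big(1+tG(1-\Pi)\big)$ is invertible.
\end{proof}

\begin{proposition}\label{prop:model}
Let $(\kappa,X)$ be regular, with $\|q_\kappa\|_1<\eps/2$ on $\cK$. Then every $x\in\CM(\kappa)\cap\cK_X$ has trivial isotropy and a local model for $q=q_\kappa$ with $\iota(x)=\sgn(x)$.
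\end{proposition}

\begin{proof}
The domain of $x$ is a stable genus-zero curve modeled on $T$. So $x$ has trivial isotropy, and the chart centered at $x$ needs no added points. Its gluing parameters are $a\in\C^e$, and $f^{-1}(Y_T)$ is the slice $\{a=0\}$. This slice is an open subset of the Hilbert space $H:=V\oplus E_0$. No gluing takes place on it, so $s$ and $q$ restrict to $C^1$ maps into $F_0$ in the ordinary sense. Write $Ds,Dq:H\to F_0$ for their derivatives at $x$. Let $h$ be a local submersion from $Y_T$ to $\R^{d-2e}$ which cuts out $X$ with its coorientation.

\textit{The model.} Apply \eqref{eq:graph} to $t\kappa$, for $t\in[0,1]$. It shows that, up to the bundle isomorphism $1-t\kappa$, the restriction of $Ds-tDq$ to $E_0$ is a real Cauchy--Riemann operator for the complex structure $\tJ_{t\kappa}|_{TM}$. Its coefficients are smooth on each closed component. Since $0<\delta_0<2\pi$, such an operator is Fredholm on the weighted spaces, with the same kernel and cokernel as on smooth sections. Together with regularity, this says that
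\[
L:=\big(Ds-Dq,\ D(h\circ f)\big),\qquad Q:=(Dq,0)
\]
satisfy the hypotheses of Lemma~\ref{lem:spectral}. Approximate $Dq\circ\Pi$ in norm by a finite rank operator $P$ with values in $F_\infty$. Invertibility is open and $[0,1]$ is compact, so the operators
\begin{equation}\label{eq:path}
\big(D_t,\ D(h\circ f)\big),\qquad D_t:=Ds-(1-t)Dq-tP,
\end{equation}
are invertible for all $t\in[0,1]$. The vector $q(x)=s(x)$ lies in $F_\infty$, and therefore
\[
p_x(a,v,\eta):=\rho_a\big(q(x)+P(v,\eta)\big)
\]
is an $\ssc^+$-section near $x$.

On the slice, the $C^1$ maps $\big(s-(1-t)q-tp_x,\ h\circ f\big)$ vanish at $x$ and have the invertible derivatives \eqref{eq:path}. So $x$ is their only zero in a neighborhood independent of $t$. As $\cK_X$ lies in the slice near $x$, this proves (i) of Definition~\ref{def:model}. Surjectivity of $D_1$ proves (ii).

\textit{The sign.} By \eqref{eq:path}, each $D_t$ is surjective and $D(h\circ f):\ker D_t\to\R^{d-2e}$ is an isomorphism. Its sign for the complex orientation is independent of $t$, and is $\sgn(x)$ at $t=0$.

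The parameters $(b,v)$, with $b$ as in \eqref{eq:plumbing}, are oriented coordinates on $\CM_{0,k}$. Extend $h$ to $Y$ independently of $b$, so that locally $X=\{b=0,\ h=0\}$. Since $D_1$ is surjective, projection to the gluing parameters gives an exact sequence
\[
0\to\ker D_1\to T_xN_x\to\C^e\to0,
\]
which respects the complex orientations. So $(a,h\circ f)$ is a local diffeomorphism on $N_x$, of sign $\sgn(x)$. By definition, $\iota(x)$ is the local degree of $(b,h\circ f)$ on $N_x$. As $a\mapsto b$ is an orientation preserving homeomorphism, $\iota(x)=\sgn(x)$.
\end{proof}

\section{Equality of the pseudocycle and polyfold invariants}\label{sec:equality}

Take $\kappa$ so small that Proposition~\ref{prop:trap} holds and that Proposition~\ref{prop:bound} gives $\|q_\kappa\|_1<\eps/2$ on $\cK$. Let $(\kappa,X)$ be regular. For $q=q_\kappa$, the set $\cS$ of \S\ref{sec:abstract} is the finite set $\CM(\kappa)\cap f^{-1}(X)$. By Proposition~\ref{prop:model}, the comparison theorem applies with $\iota(x)=\sgn(x)$. This proves the following.

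\begin{theorem}\label{thm:general}
Let $(M,\omega)$ be any closed symplectic manifold, and fix $J$, $A$ and $k\geq3$. There is a $C^\infty$-neighborhood of $0$ such that every regular pair $(\kappa,X)$ with $\kappa$ in this neighborhood, of any tree type, satisfies
\[
\#(\kappa,X)=\int_{[\delbar_J]}(ev\times\pi)^*\PD[X].
\]
\end{theorem}

\begin{proof}[Proof of the main result]
By multilinearity it suffices to consider the classes \eqref{eq:product}. By \ref{PC}, the pseudocycle invariant is $\#(\kappa,X)$ for a regular pair to which Theorem~\ref{thm:general} applies. The integral in that theorem is the polyfold invariant \eqref{eq:poly}.
\end{proof}

\section{The mixed invariants of Ruan--Tian}\label{sec:mixed}

The mixed invariant $\Phi_{A,0,k,l}$ of a semipositive manifold \cite{RT1} counts spheres with $k\geq3$ marked points fixed at a configuration $\mathbf{z}$ and $l$ free marked points. It is defined by a generic perturbation depending on a point of $S^2$, and is independent of this perturbation and of $\mathbf z$. Normalize the first three points to $0,1,\infty$, and pull the perturbation back to the universal curve over $\CM_{0,k+l}$ as in \S\ref{subsec:pseudocycle}. Take $[\mathbf z]$ to be a regular value of the forgetful map $\CM_{0,k+l}\to\CM_{0,k}$, with fiber $\CM_{0,\mathbf z}$.

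The count is then $\#(\kappa,X)$ for a regular pair with $k+l$ marked points, where $T$ has one vertex, $X=X_1\times\dots\times X_{k+l}\times\CM_{0,\mathbf z}$, and $\kappa$ is as small as we like. Theorem~\ref{thm:general} therefore also recovers \cite[Thm.~7.1]{S}.

\begin{theorem}
For a closed semipositive symplectic manifold and $\alpha_i\in H_*(M;\Q)$,
\[
\Phi_{A,0,k,l}(\alpha_1,\dots,\alpha_{k+l})=\textup{polyfold-}\GW_{A,0,k+l}(\alpha_1,\dots,\alpha_{k+l};[\CM_{0,\mathbf z}]).
\]
\end{theorem}

\end{document}
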